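\documentclass{amsart}
\title{Graded Tambara functors by matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\hI}{\widehat{\mathcal{I}}}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\Tamb}{\RO(G)^{\mathrm{Tamb}}}
\newcommand{\upis}{\underline{\pi}_\star}
\newcommand{\Spec}{\mathit{Sp}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inc}{\mathrm{in}}
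\newcommand{\pr}{\mathrm{pr}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\xfrom}{\xleftarrow}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Angeltveit and Bohmann that the
homotopy groups of a $G$-spectrum with norm multiplication form an
$\RO(G)$-graded Tambara functor. All the Tambara relations come from
computing a single composite through an indexed wedge in two ways.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$. The homotopy groups of a genuine $G$-spectrum come
with restriction and transfer maps, and a sufficiently commutative
multiplication adds norm maps. Tambara \cite{Ta93} encoded the relations
among these operations in the composition law for \emph{bispans}
\[
 X \xfrom{r} A \xto{n} B \xto{t} Y
\]
of finite $G$-sets. A bispan can be read as a polynomial, sending a family
$(\phi_x)$ to the family $\sum_{t(b)=y}\prod_{n(a)=b}\phi_{r(a)}$. Bispans
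are composed by substituting one polynomial into another and multiplying
out.

Brun \cite{Br07} and Strickland \cite{St12} showed that $\underline\pi_0$
of an equivariant $E_\infty$ ring spectrum is a Tambara functor.
Angeltveit and Bohmann \cite{AB18} extended this to all degrees, assuming
only a \emph{norm multiplication}, which is a structure in the homotopy
category. The resulting graded Tambara functors are now the subject of
explicit calculations; see for instance \cite{Zh26}. Related results have
since been proved for homotopy coherent norms, using $\infty$-categories.
Bachmann and Hoyois obtain Tambara functors from normed motivic spectra
\cite[Corollary 7.21]{BH21}, Elmanto and Haugseng let bispans act on the
categories of equivariant spectra themselves \cite{EH23}, and Cnossen,
Haugseng, Lenz and Linskens identify connective normed $G$-spectra with
space-valued Tambara functors \cite{CHLL24}.

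The proof in \cite{AB18} goes through generators and relations.
Restrictions, transfers and norms are each made into a functor, and three
interchange laws are then verified in turn. The last of these requires
comparing a smash product of Pontryagin--Thom collapse maps with the
collapse map of a set of sections.

Here we replace these six verifications by one. A map into an indexed wedge
is a column of maps, a map out of it is a row, and their composite is the
indexed sum of the products of the entries. The composite of the operations
of two bispans passes through a spectrum of the form
$\bigvee\bigwedge\bigvee E$. Multiplying out makes this a single wedge, and
row times column is then the operation of the composite bispan. No
presentation of the bispan category is needed, no two collapse maps are
ever compared, and the argument stays within ordinary homotopy categories.

\subsection{Statement of results}
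The category $\Tamb$ of \cite{AB18} has as objects the finite $G$-sets $X$
equipped with a grading $\chi$ by virtual representations. Its morphisms
are bispans together with data relating the gradings. We will see that
these data matter only through one map $\theta$, the \emph{twist}. The
definitions are recalled below, and the following theorem is proved as
Theorem~\ref{t:restated}.

\begin{theorem}[Angeltveit--Bohmann]\label{t:main}
For every orthogonal $G$-spectrum $E$ equipped with a norm multiplication
$\mu$, the groups $\upis(E)(X,\chi)$ with their restriction, norm and
transfer maps form an $\RO(G)$-graded Tambara functor. A bispan $\omega$
acts by
\[
 (\omega\phi)_y=\sum_{t(b)=y}
 \mu\circ\Big(\bigwedge_{n(a)=b}\phi_{r(a)}\Big)\circ\theta_b .
\]
\end{theorem}

From homotopy theory we use only the foundations listed in
Section~\ref{ss:indexed}, which underlie the statement itself. From
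\cite{AB18} we take the definitions, but none of the results.

\subsection{Acknowledgments}
What we offer is the arrangement of the proof; its ingredients are known.
The reading of bispans as polynomials comes from \cite{Ta93,St12}.
Lemma~\ref{l:components} is the Wirthm\"uller isomorphism
\cite{Wi74,LMS86}, and we include a version of the usual collapse map
argument for it. Indexed sums of maps are an instance of the integrals of
Hopkins and Lurie \cite{HL13}. The closest precedents for our use of them
are the result of Carmeli, Schlank and Yanovski that equivariant powers
commute with integrals \cite{CSY22}, and the compatibility of norms with
ambidexterity in \cite{BH21}. The distributive law for indexed smash
products is in \cite[Appendix A]{HHR}.

\section{Families of orthogonal spectra}

\subsection{Indexed wedges and smash products}\label{ss:indexed}
For a finite $G$-set $X$, let $\cB_GX$ be the category with objects
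$x\in X$ and morphisms $g\colon x\to gx$. A \emph{family} over $X$ is a
functor $P$ from $\cB_GX$ to the category $\Spec$ of orthogonal spectra.
Each $P_x$ is a $G_x$-spectrum, and the weak equivalences are the maps that
are genuine $G_x$-equivalences at every $x$. We write $\cH(X)$ for the
homotopy category and $[-,-]_X$ for its groups of morphisms. A $G$-spectrum
$E$ gives a constant family $E_X$.

Let $f\colon X\to Y$ be a $G$-map, with fibers $X_y$. It gives functors
\[
 (f^*Q)_x=Q_{f(x)},\qquad
 (f_\vee P)_y=\bigvee_{x\in X_y}P_x,\qquad
 (f_\wedge P)_y=\bigwedge_{x\in X_y}P_x .
\]
Regrouping and relabeling smash factors gives coherent natural isomorphisms
$g_\wedge f_\wedge\cong(gf)_\wedge$ and
$j^*f_\wedge\cong f'_\wedge i^*$, where $fi=jf'$ is a pullback square. We
treat these as identifications.

Write $S^{V-W}$ for the free spectrum on $S^V$ in level $W$, and
$\lambda_U\colon S^{U-U}\to S^0$ for the canonical map. We use the
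following standard facts from \cite[Chapter III]{MM02} and
\cite[Appendix B]{HHR}. Cofibrancy refers to the positive complete model
structure.
\begin{enumerate}
\item The functors $f^*$ and $f_\vee$ preserve weak equivalences and
cofibrant families. For a $G$-representation $V$, the functor
$S^V\wedge-$ preserves weak equivalences and induces a self-equivalence of
$\cH(X)$.
\item The functor $f_\wedge$ preserves weak equivalences between cofibrant
families, and a nonempty indexed smash product of cofibrant spectra is
cofibrant.
\item The map $\lambda_U\wedge P$ is always a weak equivalence. Smashing
with $S^{V-W}$ preserves cofibrancy, and $S^{V-W}$ is cofibrant if $W$ has
a nonzero fixed vector.
\end{enumerate}

On homotopy categories $f_\wedge$ means the left derived functor. Call a
family \emph{good} if each of its values is cofibrant or isomorphic to a
sphere $S^{V-W}$. Good families are closed under $f^*$ and $f_\wedge$, and
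on them $f_\wedge$ computes its derived functor. Indeed,
$\lambda_\bR\wedge P$ is a cofibrant approximation of a good $P$, and
$f_\wedge$ takes it to the weak equivalence $\lambda_U\wedge f_\wedge P$,
where $U_y=\bR^{X_y}$. Since $\cH(X)$ can be constructed from good families
alone, the identifications above pass to the homotopy categories and remain
coherent there.

\begin{notation}\label{n:index}
A formula with a free index $y\in Y$ denotes a formula in $\cH(Y)$.
Substituting $y=f(x)$ means applying $f^*$, and the signs
$\bigvee_{x\in X_y}$ and $\bigwedge_{x\in X_y}$ mean $f_\vee$ and
$f_\wedge$. Thus equations survive substitution, and $\bigwedge$ preserves
composites. The two identifications above allow us to merge iterated
$\bigwedge$ signs and to substitute under them. We write $E$ for any of the
families $E_X$.
\end{notation}

\subsection{Gradings and homotopy groups}
The objects of the category $\hI$ are pairs $(V,W)$ of finite dimensional
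real inner product spaces. A morphism $(V,W)\to(V',W')$ consists of
isometric embeddings $V\to V'$ and $W\to W'$ and an isometry between their
orthogonal complements. If $U$ is the common complement, the morphism
induces
\[
 S^{V'-W'}\cong S^{V-W}\wedge S^{U-U}\xto{\id\wedge\lambda_U}S^{V-W}.
\]
As $\lambda_{U\oplus U'}=\lambda_U\wedge\lambda_{U'}$, this defines a
strong symmetric monoidal functor $\hI^\op\to\Spec$; compare \cite{SS19}.

A \emph{grading} on $X$ is a functor $\chi\colon\cB_GX\to\hI^\op$. It
determines a good family of spheres $S^\chi$, and
$f_\wedge S^\chi\cong S^{f_\oplus\chi}$, where
$(f_\oplus\chi)(y)=\bigoplus_{x\in X_y}\chi(x)$. A natural transformation
of gradings and the induced map of spheres will have the same name. The
graded homotopy groups of $E$ are
\[
 \upis(E)(X,\chi)=[S^\chi,E_X]_X .
\]

\section{Indexed sums and transfer maps}

\subsection{Components}
Let $t\colon B\to Y$ be a $G$-map and $M$ a family over $B$. Including the
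summand $M_b$, and collapsing all the other summands, give natural maps of
families over $B$,
\[
 \inc_b\colon M_b\to(t_\vee M)_{t(b)},\qquad
 \pr_b\colon (t_\vee M)_{t(b)}\to M_b .
\]
The \emph{components} of a map $v\colon t_\vee M\to Q$ are
$v_{t(b)}\circ\inc_b$, and those of a map $u\colon P\to t_\vee M$ are
$\pr_b\circ u_{t(b)}$.

\begin{lemma}\label{l:components}
Taking components gives bijections
\[
 [t_\vee M,Q]_Y\cong[M,t^*Q]_B
 \qquad\text{and}\qquad
 [P,t_\vee M]_Y\cong[t^*P,M]_B .
\]
\end{lemma}

\begin{proof}
The first is the adjunction between $t_\vee$ and $t^*$. It passes to
homotopy categories because both functors preserve weak equivalences.

For the second, embed $B$ in a $G$-representation $V$ and take disjoint
balls of equal radius around its points. Let $c_b\colon S^V\to S^V$ be the
collapse onto the ball around $b$. Sliding the center to the origin and
letting the radius grow to infinity gives homotopies $c_b\simeq\id$,
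equivariantly in $b$. As the balls are disjoint, the $c_b$ assemble to maps
$S^V\to\bigvee_{b\in B_y}S^V$. Smashing with $P$ and canceling $S^V$ gives
a map $\Delta_P\colon P\to t_\vee t^*P$, natural in $P\in\cH(Y)$, whose
components are identities. Hence any $f\colon t^*P\to M$ is the family of
components of $t_\vee f\circ\Delta_P$.

Conversely, suppose that $u\colon P\to t_\vee M$ has components
$f=\pr\circ t^*u$. By naturality,
\[
 t_\vee f\circ\Delta_P=(t_\vee\pr\circ\Delta_{t_\vee M})\circ u .
\]
Before $S^V$ is canceled, the map in parentheses is the self-map
$\bigvee_b(c_b\wedge\id)$ of $\bigvee_b S^V\wedge M_b$, which is homotopic
to the identity. So $u=t_\vee f\circ\Delta_P$ is determined by $f$.
\end{proof}

\subsection{Row times column}

\begin{defn}
For $f\in[t^*P,t^*Q]_B$, let $\langle f\rangle\colon P\to t_\vee t^*Q$ be
the map with components $f_b$. Let $\nabla\colon t_\vee t^*Q\to Q$ be the
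fold map, whose components are identities. The \emph{indexed sum} of $f$ is
$\nabla\circ\langle f\rangle\in[P,Q]_Y$, written $\sum_{b\in B_y}f_b$.
\end{defn}

The indexed sum is additive in $f$. It involves no choices, so it is
unchanged by relabeling $B$ over $Y$. If $t$ is a fold map
$Y\amalg\dots\amalg Y\to Y$, with any number $k\geq0$ of summands, it is
the ordinary sum of $k$ morphisms in the additive category $\cH(Y)$.

\begin{lemma}\label{l:matrix}
If $u\colon P\to t_\vee M$ has components $f_b$ and
$v\colon t_\vee M\to Q$ has components $g_b$, then
\[
 (v\circ u)_y=\sum_{b\in B_y}g_b\circ f_b .
\]
\end{lemma}

\begin{proof}
We have $v=\nabla\circ t_\vee g$ and
$t_\vee g\circ u=\langle g\circ f\rangle$, since in each equation the two
sides have the same components.
\end{proof}

\begin{remark}\label{r:transfer}
Given an isomorphism of gradings $\tilde t\colon\beta\to t^*\gamma$, the
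transfer of $\phi\in[S^\beta,E]_B$ is defined in \cite{AB18} as a collapse
map $S^\gamma\to t_\vee S^\beta$ followed by $\nabla\circ t_\vee\phi$. The
components of the collapse map are $\tilde t_b^{-1}$, by the sliding
homotopy used above. By Lemma~\ref{l:matrix} the transfer is therefore
$\sum_b\phi_b\circ\tilde t_b^{-1}$, whatever embedding was used.
\end{remark}

\section{Graded bispans and their action on homotopy groups}

\subsection{The category of graded bispans}
A \emph{graded bispan} $\omega$ from $(X,\chi)$ to $(Y,\gamma)$ is a
diagram
\[
 (X,\chi)\xfrom{r}(A,\alpha)\xto{n}(B,\beta)\xto{t}(Y,\gamma)
\]
of $G$-maps between graded finite $G$-sets, with maps
$\tilde r\colon\alpha\to r^*\chi$ and
$\tilde n\colon\beta\to n_\oplus\alpha$ and an isomorphism
$\tilde t\colon\beta\to t^*\gamma$. We define its \emph{twist} to be the
composite
\[
 \theta_b\colon\gamma(t(b))\xto{\tilde t^{-1}}\beta(b)\xto{\tilde n}
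 \bigoplus_{a\in A_b}\alpha(a)\xto{\oplus\tilde r}
 \bigoplus_{a\in A_b}\chi(r(a)).
\]
The morphisms of $\Tamb$ are equivalence classes of graded bispans. The
equivalence relation is generated by $G$-bijections of $A$ and $B$, covered
by maps of gradings, that commute with all the data. These preserve the
twist.

Suppose that $\omega'$ is a second graded bispan
\[
 (Y,\gamma)\xfrom{r'}(C,\xi)\xto{n'}(D,\delta)\xto{t'}(Z,\zeta),
\]
with twist $\theta'$. The composite $\omega'\omega$ is defined in
\cite[Section 5]{AB18} by three pullbacks and an exponential diagram.
Written out in elements, it is $X\leftarrow A''\to D'\to Z$, where
\begin{align*}
 D'&=\{(d,s)\mid d\in D,\ s\colon C_d\to B,\ ts=r'|_{C_d}\},\\
 A''&=\{(d,s,c,a)\mid (d,s)\in D',\ c\in C_d,\ a\in A_{s(c)}\}.
\end{align*}
Here $G$ acts on the functions $s$ by conjugation, and the maps to $X$ and
$Z$ are $r(a)$ and $t'(d)$. The gradings are $\alpha(a)$ and $\delta(d)$,
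the outer maps of gradings are $\tilde r$ and $\tilde t'$, and the middle
one is
\[
 \delta(d)\xto{\tilde n'}\bigoplus_c\xi(c)
 \xto{\oplus\tilde r'}\bigoplus_c\gamma(r'(c))
 \xto{\oplus\tilde t^{-1}}\bigoplus_c\beta(s(c))
 \xto{\oplus\tilde n}\bigoplus_{c,a}\alpha(a).
\]
The twist of $\omega'\omega$ is therefore
\begin{equation}\label{e:twist}
 \theta''_{(d,s)}=\Big(\bigoplus_{c\in C_d}\theta_{s(c)}\Big)\circ\theta'_d .
\end{equation}
We will also use $C'=\{(d,s,c)\mid(d,s)\in D',\ c\in C_d\}$. The map
$A''\to D'$ factors through $C'$, and there are pullback squares
\begin{equation}\label{e:squares}
\vcenter{\xymatrix{
 A''\ar[r]\ar[d] & C'\ar[d]^{(d,s,c)\mapsto s(c)} &&&
 C'\ar[r]\ar[d] & D'\ar[d]\\
 A\ar[r]^n & B &&& C\ar[r]^{n'} & D.
}}
\end{equation}

A bispan into a disjoint union splits into one bispan into each part. So
finite disjoint unions are products in $\Tamb$, with restrictions as the
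projections.

\begin{defn}[\cite{AB18}]
A functor $\Tamb\to\Set$ is an \emph{$\RO(G)$-graded Tambara functor} if it
preserves finite products and if transfer along the fold map makes each of
its values an abelian group.
\end{defn}

The target is $\Set$ because norms are not additive.

\begin{remark}
In \cite{AB18} the map $t$ is also required to admit an equivariant
embedding of each $B_y$ in the positive part of $\gamma(y)$. We omit this
requirement. Doing so only enlarges the category, and it makes the fold map
available in every degree. The functor constructed below restricts to the
smaller category.
\end{remark}

\subsection{Norm multiplications and the main theorem}

\begin{defn}[\cite{AB18}]\label{d:norm}
A \emph{norm multiplication} on $E$ assigns to each map $n\colon A\to B$ of
finite $G$-sets a morphism $\mu_n\colon n_\wedge E_A\to E_B$ in $\cH(B)$,
subject to two conditions.
\begin{enumerate}
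\item We have $\mu_{\id}=\id$, and
$\mu_{n'n}=\mu_{n'}\circ n'_\wedge\mu_n$ for composable $n$ and $n'$.
\item If $n'$ is the pullback of $n$ along $j$, then $\mu_{n'}=j^*\mu_n$.
\end{enumerate}
\end{defn}

The normalization $\mu_\id=\id$ is tacit in \cite{AB18}, where the
multiplication is taken to be unital. It has to be included, since the zero
maps satisfy the remaining conditions on any $E$. Condition (2) says that
substitution of indices takes $\mu$ to $\mu$, so we usually drop the
subscript.

For a graded bispan $\omega$ and $\phi\in\upis(E)(X,\chi)$, define the
\emph{monomials}
\[
 m_b\colon S^{\gamma(t(b))}\xto{\theta_b}
 \bigwedge_{a\in A_b}S^{\chi(r(a))}\xto{\bigwedge\phi_{r(a)}}
 \bigwedge_{a\in A_b}E\xto{\mu}E,
\]
and set
\begin{equation}\label{e:action}
 (\omega\phi)_y=\sum_{b\in B_y}m_b .
\end{equation}
When $\omega$ is a restriction, a norm or a transfer, this reads
\[
 r^*\phi\circ\tilde r,\qquad
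 \mu_n\circ n_\wedge\phi\circ\tilde n,\qquad
 \textstyle\sum_b\phi_b\circ\tilde t_b^{-1},
\]
respectively. These are the three operations of \cite{AB18}, the last by
Remark~\ref{r:transfer}.

\begin{theorem}\label{t:restated}
For every orthogonal $G$-spectrum $E$ equipped with a norm multiplication,
formula \eqref{e:action} makes $\upis(E)$ an $\RO(G)$-graded Tambara
functor.
\end{theorem}

\begin{proof}
We may assume that $E$ is cofibrant. Formula \eqref{e:action} involves only
$r$, $n$, $t$ and $\theta$, and by condition (2) it is unchanged by
relabeling $A$ and $B$. It therefore depends only on the class of $\omega$.
Identity bispans act as identities. Finite products are preserved because
$\cH$ takes disjoint unions to products of categories. Transfer along the
fold map is the usual addition of $[S^\chi,E]_X$, which is an abelian
group.

It remains to show that $\omega'(\omega\phi)=(\omega'\omega)\phi$. Put
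$W=t_\vee E_B$ and $u=\langle m\rangle\colon S^\gamma\to W$. Then
$\omega\phi=\nabla\circ u$, and
\begin{equation}\label{e:entries}
 \pr_b\circ u_{t(b)}=m_b,\qquad \nabla_{t(b)}\circ\inc_b=\id .
\end{equation}
The monomial of $\omega'(\omega\phi)$ indexed by $d\in D$ thus factors as
\[
 S^{\zeta(t'(d))}\xto{\ (\bigwedge_c u_{r'(c)})\circ\theta'_d\ }
 \bigwedge_{c\in C_d}W_{r'(c)}
 \xto{\ \mu\circ\bigwedge_c\nabla_{r'(c)}\ }E .
\]
Take these two maps as the components of maps $u'\colon S^\zeta\to L$ and
$v'\colon L\to E$, where
$L_z=\bigvee_{d\in D_z}\bigwedge_{c\in C_d}W_{r'(c)}$. By
Lemma~\ref{l:matrix},
\[
 \omega'(\omega\phi)=v'\circ u' .
\]

Now we multiply out. Since the smash product distributes over wedges, there
is an isomorphism of families of orthogonal spectra
\[
 L_z=\bigvee_{d\in D_z}\ \bigwedge_{c\in C_d}\ \bigvee_{b\in B_{r'(c)}}E
 \ \cong\bigvee_{(d,s)\in D'_z}\ \bigwedge_{c\in C_d}E ,
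\]
under which
\[
 \inc_{(d,s)}=\inc_d\circ\bigwedge_c\inc_{s(c)},\qquad
 \pr_{(d,s)}=\Big(\bigwedge_c\pr_{s(c)}\Big)\circ\pr_d .
\]
The first formula defines the isomorphism. The second holds because a smash
product of maps is trivial as soon as one factor is. As $E$ and $W$ are
cofibrant, these smash products are the derived ones, and both formulas
hold in $\cH(D')$. By \eqref{e:entries}, the components of $u'$ and $v'$
for this finer decomposition are
\begin{align*}
 \pr_{(d,s)}\circ u'
 &=\Big(\bigwedge_c\pr_{s(c)}\circ u_{r'(c)}\Big)\circ\theta'_d
 =\Big(\bigwedge_c m_{s(c)}\Big)\circ\theta'_d,\\
 v'\circ\inc_{(d,s)}
 &=\mu\circ\bigwedge_c\big(\nabla_{r'(c)}\circ\inc_{s(c)}\big)=\mu .
\end{align*}
Applying Lemma~\ref{l:matrix} again, this time to $D'\to Z$, we obtain
\begin{align*}
 (v'\circ u')_z
 &=\sum_{(d,s)\in D'_z}\mu\circ\Big(\bigwedge_c m_{s(c)}\Big)\circ\theta'_d\\
 &=\sum_{(d,s)\in D'_z}\mu\circ\Big(\bigwedge_c\mu\Big)\circ
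   \Big(\bigwedge_c\bigwedge_{a\in A_{s(c)}}\phi_{r(a)}\Big)\circ
   \Big(\bigwedge_c\theta_{s(c)}\Big)\circ\theta'_d\\
 &=\sum_{(d,s)\in D'_z}\mu\circ\Big(\bigwedge_{c,a}\phi_{r(a)}\Big)\circ
   \theta''_{(d,s)} .
\end{align*}
In the middle line, condition (2) for the squares \eqref{e:squares}
identifies the inner $\mu$ with $\mu_{A''\to C'}$ and the outer one with
$\mu_{C'\to D'}$. The last line then follows from condition (1) and
\eqref{e:twist}. It is $((\omega'\omega)\phi)_z$, as required.
\end{proof}

\begin{remark}
The proof uses $\mu$ only for $n$, $n'$, their pullbacks, and composites of
these. It therefore applies unchanged when $\mu$ is given only on a class
of maps that contains the isomorphisms and is closed under pullback and
composition, provided the norms in our bispans are taken from that class.
For the class of isomorphisms no structure on $E$ is needed, and
\eqref{e:action} is additive in $\phi$. This recovers the other theorem of
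\cite{AB18}, that $\upis(E)$ is an $\RO(G)$-graded Mackey functor for every
$G$-spectrum $E$.
\end{remark}

\end{document}
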